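\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bp}{\mathbf{p}}

\title{Kingman's coalescent, Brownian motion and P\'olya's urn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Berestycki and N.~Berestycki showed that the genealogy of the excursions
above level 1 of a Brownian excursion is a time-change of Kingman's
coalescent. We give a short and elementary proof. On a grid of levels, and
given the numbers of upcrossings, ancestors are chosen by independent P\'olya
urns. This exact description follows from a count of plane trees, and the
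theorem is obtained by multiplying the transition matrices of the urns. The
argument also shows that the coalescent is independent of the local times
which define its clock.
\end{abstract}

\section{Introduction and results}

Let $(\kappa_t,t\ge0)$ denote Kingman's coalescent \cite{king82}. Its values
are partitions of $\N=\{1,2,\ldots\}$, and its law is determined by the
following rule: for every $n$, its restriction $\kappa^n$ to
$[n]=\{1,\ldots,n\}$ is the Markov chain, started from singletons, in which any
two blocks merge at rate 1. Berestycki and Berestycki \cite{bb} found a way to
read this process off a single Brownian excursion. The purpose of this paper is
to prove their theorem by a counting argument.

We first recall the construction. Let $\nu$ be It\^o's measure on positive
Brownian excursions, and call the maximum $H$ of an excursion its
\emph{height}. Local times are occupation densities, so that
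$\nu(H\ge h)=1/(2h)$. Put $\nu_h=\nu(\,\cdot\mid H\ge h)$. Let $B$ have law
$\nu_1$, and let $Z_u$ be its total local time at level $u$, taken continuous
in $u$. An \emph{excursion above $u$} is the piece of $B-u$ over a connected
component of $\{s:B_s>u\}$. List the excursions above 1 as
$\eps_1,\eps_2,\ldots$ by decreasing height. For $0\le u\le1$, let $\Pi_u$ be
the partition of $\N$ in which $i$ and $j$ share a block when $\eps_i$ and
$\eps_j$ lie in the same excursion above $u$. Finally, set
\[
A(u)=\int_u^1\frac{4}{Z_x}\,dx,\qquad U(t)=\sup\{u\in(0,1]:A(u)>t\}.
\]

\begin{theorem}\label{T1}
The process $(\Pi_{U(t)},t\ge0)$ has the law of Kingman's coalescent.
Moreover, it is independent of $(Z_u,0<u\le1)$.
\end{theorem}

\begin{rmk}\label{R}\leavevmode
\begin{enumerate}
\item The first assertion is Theorem 1 of \cite{bb}. The second comes with the
proof at no extra cost.
\item Two integers $i\ne j$ share a block of $\Pi_u$ exactly when $u$ is
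strictly less than the minimum of $B$ between $\eps_i$ and $\eps_j$. So $\Pi_u$
is right-continuous in $u$, and $\Pi_{U(t)}$ is left-continuous in $t$. We
therefore take $\kappa$ left-continuous too. This changes none of its
finite-dimensional distributions, and taking right limits gives the theorem for
the c\`adl\`ag versions.
\end{enumerate}
\end{rmk}

The idea is as follows. Use the levels $0,\delta,2\delta,\ldots,1$, and regard
the excursions above $k\delta$ of height at least $\delta$ as the $k$th
generation of a population. Given the generation sizes, all family trees are
equally likely. As a result, children choose their parents by drawing from
P\'olya's urn, and two of them choose the same parent, out of $p$, with
probability $2/(p+1)$. Near level $u$ we have $p\approx Z_u/(2\delta)$, so this
probability is about $4\delta/Z_u$.

\section{Previous results and discussion}

\subsection{The original proof}

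The proof in \cite{bb} is infinitesimal. It describes the excursions on both
sides of a level $u$ by Poisson processes, and evaluates a double integral over
the positions of two lineages. This shows that, given the local times between
$u$ and 1, the two lineages merge before level $u-\delta$ with probability
$4\delta/Z_u+o(\delta)$. The theorem is then inferred from this pairwise rate.
To write that inference out, one has to check that earlier mergers do not
affect the rate, rule out multiple mergers, integrate the error terms, and
change time by a clock which depends on the same Brownian path.

We avoid the rate computation and these four checks by conditioning on all the
generation sizes at once. The Markov property is then the factorization of a
product of factorials. Multiple mergers and error terms are covered by one
deterministic estimate on a finite matrix. The time-change is a substitution,
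because the clock belongs to the conditioning. We need no filtration or
martingale problem, and no convergence theorem for trees.

\subsection{Genealogies conditioned on the population size}

The closest earlier argument is due to Aldous \cite{aldous}. He showed that,
given the local time profile $\ell$ of a normalized excursion, the tree spanned
by uniformly sampled times is a coalescent with rate $4/\ell$. The plan of
conditioning a discrete tree on its profile and passing to the limit is his.
Warren \cite{warren} gave direct proofs of that result, and Li, Wang and Zheng
\cite{lwz} have obtained scaling limits for general Cannings trees with a
prescribed profile. The difference here is that the discrete trees are embedded
in $B$. They carry the partitions $\Pi_{k\delta}$ exactly, including the
labelling by height, so the only object to be approximated is the clock.

The independence in Theorem \ref{T1} is to be expected from Perkins'
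disintegration theorem \cite{perkins}, and from its genealogical counterparts
in Donnelly and Kurtz \cite{dk} and in Depperschmidt and Greven \cite{dg}. In
another direction, Bocharov and Harris \cite{bh} compute the law of a sample
genealogy in the excursion $B$, without conditioning on $Z$ or changing time.
None of the results in this subsection is used below.

\subsection{Sources of the ingredients}

Each ingredient of the proof is classical, and our contribution is the way they
are combined. The branching structure of Brownian upcrossings goes back to
Knight \cite{knight}; see also Neveu and Pitman \cite{np}. Choosing parents by
an urn is the Dirichlet-multinomial model of population genetics, discussed for
instance in \cite{hm}. The comparison of matrix products is Kingman's method
\cite{king82b}; for populations of varying size see M\"ohle \cite{mohle} and
Kaj and Krone \cite{kk}. Lemma \ref{L:count} is a uniform form of L\'evy's
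downcrossing theorem (compare \cite{clpt}), whose short proof we include.

\section{Proof of Theorem \ref{T1}}

We quote two textbook facts about Brownian motion.
\begin{itemize}
\item[(F1)] \emph{Let $u,\delta>0$. Under $\nu_u$, the local time $Z_u$ is
exponential with mean $2u$. Given $Z_u$, the number of excursions above $u$ of
height at least $\delta$ is Poisson with mean $Z_u/(2\delta)$. Given their
number, these excursions, in chronological order, are i.i.d.\ with law
$\nu_\delta$.}
\item[(F2)] \emph{Under $\nu_1$, almost surely $Z_u>0$ for all $u\in(0,1]$.}
\end{itemize}
Indeed, under $\nu_u$ the path after its first visit to $u$ is a Brownian
motion killed at 0, and (F1) is It\^o's theorem for its excursions away from
$u$ \cite[Chapter XII]{ry}. When $u=1$, the local times of this motion at
levels in $[0,1]$ form a squared two-dimensional Bessel process started from 0,
by the first Ray--Knight theorem \cite[Chapter XI, \S2]{ry}. This gives (F2).

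\subsection{The genealogy on a grid}

Let $m\in\{2,4,8,\ldots\}$ and $\delta=1/m$. For $0\le k\le m$,
\emph{generation $k$} is the set of excursions above $k\delta$ of height at
least $\delta$. Let $p_k$ be its size, and let $\bp=(p_0,\ldots,p_m)$.
Generation 0 is $B$ itself, and generation $m$ consists of
$\eps_1,\ldots,\eps_{p_m}$. Each member of generation $k+1$ lies in a unique
member of generation $k$, its \emph{parent}. Ordering siblings chronologically,
we obtain a plane tree $\cT$. Two integers $i,j\le p_m$ share a block of
$\Pi_{k\delta}$ exactly when $\eps_i$ and $\eps_j$ have the same ancestor in
generation $k$.

P\'olya's urn with $p$ colours starts with one ball of each colour, and each
ball drawn is put back with another of the same colour. The first $q$ draws
give the sequence of colours $f:[q]\to[p]$ with probability
\begin{equation}\label{urn}
\frac{\prod_{i=1}^p|f^{-1}(i)|!}{p(p+1)\cdots(p+q-1)}.
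\end{equation}
In particular, the draws are exchangeable. Fix $n\ge2$, and write $\Pi^n_u$ for
the restriction of $\Pi_u$ to $[n]$. Let $M_p$ be the transition matrix of the
following move on partitions of $[n]$: each block draws a colour from this urn,
and blocks of the same colour merge.

\begin{lemma}\label{L:urn}
Given $\bp$, on the event $\{p_m\ge n\}$, the sequence
$\Pi^n_1,\Pi^n_{1-\delta},\ldots,\Pi^n_0$ is a Markov chain started from
singletons. Its step from level $(k+1)\delta$ to level $k\delta$ has transition
matrix $M_{p_k}$.
\end{lemma}

\begin{proof}
Suppose first that $B$ has law $\nu_\delta$. By (F1) with $u=\delta$, it has
$c$ children with probability $\int_0^\infty e^{-2x}x^c/c!\,dx=2^{-c-1}$, and
given $c$ these are i.i.d.\ with law $\nu_\delta$. By iteration, every plane
tree with generation sizes $\bp$ has the same probability
$\prod_{k<m}2^{-p_k-p_{k+1}}$, and given $\cT$ the members of generation $m$
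are i.i.d.\ with law $\nu_\delta$. We pass from $\nu_\delta$ to $\nu_1$ by
conditioning on $\{p_{m-1}\ge1\}$, an event determined by $\bp$. Hence, under
$\nu_1$, the tree $\cT$ is uniform given $\bp$, and the ranking of generation
$m$ by height is uniform given $\cT$.

Label generation $m$ by this ranking. Label each generation $k<m$ by $[p_k]$,
uniformly at random and independently of everything else. Given $\bp$, the
labelled plane tree is then uniform. Let $f_k:[p_{k+1}]\to[p_k]$ send the label
of a child to that of its parent. A labelled plane tree amounts to the maps
$f_0,\ldots,f_{m-1}$ together with an ordering of each set of siblings
$f_k^{-1}(i)$. So the conditional probability of $(f_0,\ldots,f_{m-1})$ is
proportional to
\[
\prod_{k=0}^{m-1}\ \prod_{i=1}^{p_k}|f_k^{-1}(i)|!\,.
\]
Comparing with \eqref{urn}, we see that given $\bp$ the maps $f_k$ are
independent, and that $f_k$ is a sequence of draws from the urn with $p_k$
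colours.

The blocks of $\Pi^n_{(k+1)\delta}$ correspond to distinct ancestors in
generation $k+1$. Their labels, and all the earlier states of the chain, are
functions of $f_{k+1},\ldots,f_{m-1}$, hence independent of $f_k$. By
exchangeability, the parents of these ancestors are distributed as the first
draws from the urn.
\end{proof}

\begin{lemma}\label{L:count}
Almost surely, $\max_{1\le k\le m}|2\delta p_k-Z_{k\delta}|\to0$ as
$m\to\infty$.
\end{lemma}

\begin{proof}
By (F1), under $\nu_{k\delta}$ the variable $\lambda=Z_{k\delta}/(2\delta)$ is
exponential with mean $k$, and $p_k$ is Poisson with mean $\lambda$ given
$\lambda$. The fourth central moment of this Poisson law is
$\lambda+3\lambda^2$, so $(p_k-\lambda)^4$ has mean $k+6k^2\le7k^2$. Since
$\nu_1\le(m/k)\,\nu_{k\delta}$,
\[
\E\sum_{k=1}^m(2\delta p_k-Z_{k\delta})^4
\le(2\delta)^4\sum_{k=1}^m7km\le\frac{112}{m},
\]
which is summable over $m=2,4,8,\ldots$
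\end{proof}

\subsection{Passage to the limit}

Let $Q$ be the rate matrix of $\kappa^n$. Suppose that $\pi$ has $j$ blocks,
and that $\pi'$ is obtained by merging them in $b$ groups of sizes
$j_1,\ldots,j_b$. By \eqref{urn},
\[
M_p(\pi,\pi')=\frac{p(p-1)\cdots(p-b+1)}{p(p+1)\cdots(p+j-1)}\;j_1!\cdots j_b!\,.
\]
This is $2/p+O(p^{-2})$ if $b=j-1$, and $O(p^{-2})$ if $b\le j-2$. As the rows
of $M_p$ sum to one,
\begin{equation}\label{step}
M_p=I+\frac2p\,Q+O(p^{-2})=e^{2Q/p}+O(p^{-2}),
\end{equation}
with constants depending only on $n$. We measure matrices by their largest
absolute row sum. Stochastic matrices have norm one, so errors add up when they
are multiplied. Thus, for dyadic levels $0<u<v\le1$, with $k$ running downwards
over $u\le k\delta<v$,
\begin{equation}\label{prod}
\prod_kM_{p_k}=\exp\Big(Q\sum_k\frac2{p_k}\Big)+O\Big(\sum_k\frac1{p_k^2}\Big)
\ \longrightarrow\ e^{(A(u)-A(v))Q}\quad\text{a.s.}
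\end{equation}
Indeed, by Lemma \ref{L:count} and (F2), $2/p_k=(1+o(1))\,4\delta/Z_{k\delta}$
uniformly in these $k$. So the first sum is asymptotic to a Riemann sum for
$A(u)-A(v)$, and the second is $O(\delta)$.

Now take dyadic levels $1=u_0>u_1>\cdots>u_r>0$ and partitions
$\pi_0,\ldots,\pi_r$ of $[n]$, where $\pi_0$ consists of singletons. Let $G$ be
the event that $\Pi^n_{u_i}=\pi_i$ for all $i$. Since $p_m\to\infty$, Lemma
\ref{L:urn} and \eqref{prod} give
\[
\PP(G\mid\bp)\ \longrightarrow\
\Phi:=\prod_{i=1}^re^{(A(u_i)-A(u_{i-1}))Q}(\pi_{i-1},\pi_i)\quad\text{a.s.}
\]
The vector $X_m=(2\delta p_{mu_i})_{0\le i\le r}$ is a function of $\bp$, and
it converges almost surely to $X=(Z_{u_i})_{0\le i\le r}$. So for bounded
continuous $g$, by dominated convergence,
\[
\E[g(X)\mathbf 1_G]=\lim_m\E[g(X_m)\mathbf 1_G]
=\lim_m\E[g(X_m)\,\PP(G\mid\bp)]=\E[g(X)\,\Phi].
\]
Take $\kappa$ independent of $B$. Then $\Phi$ is the conditional probability,
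given $Z$, that $\kappa^n_{A(u_i)}=\pi_i$ for all $i$. We have therefore shown
that
\begin{equation}\label{main}
\big(Z_u,\Pi^n_u\big)_{0<u\le1}\ \overset{d}{=}\
\big(Z_u,\kappa^n_{A(u)}\big)_{0<u\le1},
\end{equation}
first for dyadic $u$, and then for all $u$ because both sides are
right-continuous in $u$ (Remark \ref{R}).

By \eqref{main}, $\E[e^{-A(u)}]$ is the probability that 1 and 2 are in
different blocks of $\Pi_u$. This tends to 0 as $u\to0$, since $B$ has a
positive minimum between $\eps_1$ and $\eps_2$. Hence $A(0+)=\infty$ almost
surely. So $A$ is a continuous decreasing bijection from $(0,1]$ onto
$[0,\infty)$, with inverse $U$. As $U$ is a function of $(Z_u,0<u\le1)$, we may
substitute $u=U(t)$ in the second coordinate on both sides of \eqref{main}:
\[
\big((Z_u)_{0<u\le1},\,(\Pi^n_{U(t)})_{t\ge0}\big)\ \overset{d}{=}\
\big((Z_u)_{0<u\le1},\,(\kappa^n_t)_{t\ge0}\big).
\]
Since $n$ is arbitrary, this proves both assertions of Theorem \ref{T1}. \qed

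\end{document}
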